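\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath, amssymb}
\usepackage{tikz}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\prob}{\mathrm{prob}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bits}{\{0,1\}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{On Deterministic Slepian--Wolf Coding at the Counting Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{plain}
\pagestyle{plain}

\begin{abstract}
\noindent
Two Senders hold strings of length $n$ that differ in at most $t$ positions. Each sends one message, computed deterministically from its own string, and the Receiver must recover both strings without error. Chumbalov and Romashchenko asked which pairs of message lengths are achievable, and whether non-linear encodings obey the lower bounds known for linear ones. The known protocols use syndromes of error-correcting codes and pay for $2t$ differences instead of $t$. We show that non-linear encodings avoid this loss.

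For large alphabets we determine the whole region of achievable rates. Up to $\varepsilon n$ symbols, the necessary and sufficient conditions are that each message contain $2t$ symbols and that together they contain $n+t$ symbols. The alphabet size needed depends only on $\varepsilon$, and the protocol runs in polynomial time. If even one encoding is linear, $n+2t$ symbols are required.

For binary strings we prove that the optimal total length is $n+(1+o(1))\log\binom nt$ as $t/n\to0$. This matches the counting bound. For $t=\alpha n$ with small $\alpha$, it halves the best previously known redundancy.
\end{abstract}

\section{Introduction}

The Slepian--Wolf theorem \cite{sw} says that two correlated random sources can be compressed separately as well as they can be compressed together. If a small probability of error is allowed, the two Senders need a total of $H(X,Y)+o(n)$ bits, and they may share this load in any way that gives each of them at least the corresponding conditional entropy.

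Of Kolmogorov's three approaches to information \cite{kolm65}, this theorem belongs to the probabilistic one, and Muchnik's theorem \cite{muchnik} is its algorithmic counterpart. A combinatorial counterpart was studied by Chumbalov \cite{chumbalov} and by Chumbalov and Romashchenko \cite{cr}. There the sources are arbitrary strings, and correlation is a promise on their Hamming distance. We work with the deterministic form of this problem:
\begin{itemize}
\item Alice holds a string $x$ and Bob holds a string $y$, both of length $n$, with $\dist(x,y)\le t$;
\item each of them sends a single message to Charlie, and there is no other communication;
\item nobody uses random bits;
\item Charlie must recover $x$ and $y$ for every admissible pair of inputs.
\end{itemize}
The role of the joint entropy is played by the logarithm of the number of admissible pairs. We call the resulting lower bound on the total communication the \emph{counting bound}.

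Randomized protocols attain the counting bound \cite{chumbalov,cr}. For deterministic protocols the known results pointed the other way. If Bob sends his whole string, the best that Alice can do is governed by codes of minimum distance $2t+1$ \cite{orlitsky}. If one of the encodings is linear, the counting bound is unattainable \cite{cr}. The paper \cite{cr} asks whether its lower bound extends to non-linear encodings, and it closes with the problem of describing all deterministically achievable rates.

We solve this problem for large alphabets, and we find the optimal redundancy to first order for binary strings at a small relative distance. In both cases the answer is given by elementary lower bounds. Once neither Sender transmits the whole input and both encodings are non-linear, the gap between correcting $t$ errors and describing $t$ errors can disappear.

\section{Formalizing the problem and stating the results}

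\subsection{Deterministic communication schemes}

We consider strings over the alphabet $\Sigma=\bits^b$. The distance between two strings is the number of symbols in which they differ. The binary problem is the case $b=1$.

\begin{definition}
A pair of mappings
$$
Code_A\colon\Sigma^n\to\bits^{m_A},\qquad Code_B\colon\Sigma^n\to\bits^{m_B}
$$
is a \emph{scheme with parameters $(n,t,b)$} if $(x,y)\mapsto(Code_A(x),Code_B(y))$ is injective on the pairs with $\dist(x,y)\le t$. We then call $(m_A,m_B)$ \emph{achievable}, and we call $m_A+m_B-nb$ the \emph{redundancy} of the scheme. The scheme is \emph{semi-linear} if at least one of the two mappings is linear over $\mathbb F_2$.
\end{definition}

\subsection{Known bounds}

Let $b=1$ and $t=\alpha n$ with $0<\alpha<1/4$. Up to $o(n)$, the following is known.
\begin{itemize}
\item Every scheme has redundancy at least $h(\alpha)n$, by counting.
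\item Redundancy $h(2\alpha)n$ is achievable \cite{chumbalov}, \cite[Proposition~1]{cr}. The scheme applies syndrome coding \cite{wyner} to a code that meets the Gilbert--Varshamov bound.
\item Every semi-linear scheme has redundancy at least $h(\alpha')n$, where $\alpha'=(1-\sqrt{1-4\alpha})/2>\alpha$ \cite[Theorem~2]{cr}.
\end{itemize}
The ratio $h(2\alpha)/h(\alpha)$ tends to $2$ as $\alpha\to0$. This is the gap between the Gilbert--Varshamov and Hamming bounds for binary codes. To our knowledge it remains open: the improvements of the Gilbert--Varshamov bound, including recent ones, gain only polynomial factors in the size of the code \cite{jv,saglam}.

Linear zero-error schemes for more general sources were studied by Ma and Cheng \cite{macheng}. Zero-error coding of two memoryless sources was studied by Koulgi, Tuncel, Regunathan and Rose \cite{koulgi}, who showed that successive encoding with time sharing is not always optimal in that setting.

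\subsection{The main results}

We begin with a simple observation that shows what semi-linear schemes can do. Let $A_b(n,d)$ be the maximal size of a code in $\Sigma^n$ with minimum distance at least $d$.

\begin{proposition}\label{prop-linear}
Every semi-linear scheme with parameters $(n,t,b)$ satisfies
$$
m_A+m_B\ge 2nb-\log A_b(n,2t+1).
$$
In particular, if $t\le n/2$, then $m_A+m_B\ge(n+2t)b$.
\end{proposition}

For $b=1$ the Elias--Bassalygo bound turns this into \cite[Theorem~2]{cr}. Any stronger bound on codes, such as \cite{mrrw} or its recent improvements \cite{ag,barg}, can be substituted as well. So a semi-linear scheme is never better than the best error-correcting code. Our first theorem shows that a general scheme can be much better.

\begin{theorem}\label{thm-large}
(a) If $t\le n/2$, every achievable pair for the parameters $(n,t,b)$ satisfies
$$
m_A\ge 2tb,\qquad m_B\ge 2tb,\qquad m_A+m_B\ge (n+t)b .
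$$
(b) For every $\varepsilon>0$ there is a $b_0$ such that for all $b\ge b_0$, all $n$ and all $t\le n/2$, every pair satisfying
$$
m_A\ge (2t+\varepsilon n)b,\qquad m_B\ge (2t+\varepsilon n)b,\qquad m_A+m_B\ge (n+t+\varepsilon n)b
$$
is achievable. For fixed $\varepsilon$, encoding and decoding take time $\poly(n,b)$.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=4]
\fill[green!15] (0.4,1.2)--(0.4,0.8)--(0.8,0.4)--(1.2,0.4)--(1.2,1.2)--cycle;
\fill[green!50] (0.4,1)--(0.4,0.8)--(0.8,0.4)--(1,0.4)--cycle;
\draw[thick] (0.4,1.2)--(0.4,0.8)--(0.8,0.4)--(1.2,0.4);
\draw[dashed,thick] (0.4,1)--(1,0.4);
\draw[->] (0,0)--(1.3,0) node[right] {$m_A/nb$};
\draw[->] (0,0)--(0,1.3) node[above] {$m_B/nb$};
\foreach \p/\l in {0.4/{2\alpha},0.8/{1-\alpha},1/{1}}{
\draw (\p,0.015)--(\p,-0.015) node[below] {\small $\l$};
\draw (0.015,\p)--(-0.015,\p) node[left] {\small $\l$};}
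\end{tikzpicture}
\caption{The achievable rates for large alphabets (shaded), with $\alpha=t/n=1/5$. The dark strip below the dashed line cannot be reached by semi-linear schemes.}
\label{fig-region}
\end{figure}

The region is shown in Fig.~\ref{fig-region}. For $t=\alpha n$ the optimal total length is close to $\max(1+\alpha,4\alpha)\,nb$. For every $\alpha\in(0,1/2)$ this is less than the $(1+2\alpha)nb$ needed by semi-linear schemes, and for $\alpha\le1/3$ it is the counting bound. Thus, over large constant alphabets, the analogue of \cite[Theorem~2]{cr} is false for non-linear encodings.

Our second theorem concerns the original binary problem.

\begin{theorem}\label{thm-binary}
For every $\varepsilon>0$ there are $\alpha_0,\gamma>0$ such that for all $n$ and $1\le t\le\alpha_0n$, every pair satisfying
$$
m_A+m_B\ge n+(1+\varepsilon)\log\binom nt,\qquad m_A\ge (t/n)^{\gamma}\,n,\qquad m_B\ge (t/n)^{\gamma}\,n
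$$
is achievable for the parameters $(n,t,1)$.
\end{theorem}

There are at least $2^n\binom nt$ admissible pairs, so we obtain the following.

\begin{corollary}\label{cor-binary}
The minimal redundancy of a binary scheme is $(1+o(1))\log\binom nt$ as $t/n\to0$. In particular, for $t=\alpha n$ and $n\to\infty$ it is $(1+o_{\alpha\to0}(1))\,h(\alpha)n$.
\end{corollary}

\emph{Remark 1:} For $t=n^{o(1)}$ the corollary also follows from BCH codes. The new range is that of polynomial and linear $t$. By Proposition~\ref{prop-linear}, a semi-linear scheme with the same redundancy for $t=\alpha n$ would give binary codes that meet the Hamming bound to first order. Our scheme does not give such codes.

\emph{Remark 2:} The proof of Theorem~\ref{thm-large} adds Gram matrices to integer syndromes. The use of a cheap quadratic check goes back to Behrend \cite{behrend}. The closest construction we know is that of polytope codes, due to Kosut, Tong and Tse \cite{ktt}, in the form given by Fan, Kosut and Wagner \cite{fkw}. There one source attaches inner products to its packets to help identify packets that were corrupted in transit. In our problem there are two sources, and neither of them can compute an inner product involving both inputs. We pass from short to long strings by the expander method of Alon, Edmonds and Luby \cite{ael}.

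The proof of Theorem~\ref{thm-binary} uses the masked tables of Feige, Kilian and Naor \cite{fkn}, with parts of the inputs in place of their shared random string. Borrowing data that must later be restored is in the spirit of catalytic computation \cite{catalytic}. We also use the estimation of Hamming weights by sparse random parities, due to Kushilevitz, Ostrovsky and Rabani \cite{kor}.

Section~\ref{sec-lower} contains the lower bounds. Sections~\ref{sec-large} and~\ref{sec-binary} contain the two protocols, and they can be read independently.

\subsection{Notation}

\begin{itemize}
\item Logarithms are binary, and $h(\alpha)=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)$.
\item The weight $\omega(v)$ is the number of non-zero entries of $v$, and $\oplus$ is the bitwise sum modulo $2$.
\item For a set of positions $J$, we write $v_J$ for the restriction of $v$ to $J$.
\item A \emph{parity} is a linear functional over $\mathbb F_2$. A function $f$ \emph{depends on $k$ parities} if $f(v)=f^*(Pv)$ for some function $f^*$ and some matrix $P$ with $k$ rows.
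\end{itemize}

\section{Lower bounds}\label{sec-lower}

\begin{IEEEproof}[Proof of Theorem~\ref{thm-large}(a)]
Take two different strings $x,x'$ that agree outside the first $2t$ positions. Some $y$ is within distance $t$ of both, so $Code_A(x)\ne Code_A(x')$. Hence $m_A\ge2tb$, and the same holds for $m_B$. The last inequality holds because $2^{(n+t)b}$ pairs $(x,y)$ agree outside the first $t$ positions.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop-linear}]
Let $Code_A$ be linear with kernel $K$, and let $Y$ be a largest set on which $Code_B$ is constant. Then $|K|\cdot|Y|\ge2^{2nb-m_A-m_B}$.

Suppose that $k,k'\in K$ and $y,y'\in Y$ satisfy $\dist(k\oplus y,k'\oplus y')\le2t$. Write $k\oplus y\oplus k'\oplus y'=e\oplus e'$ with $\omega(e),\omega(e')\le t$, and put $x=y\oplus e$, $x'=y'\oplus e'$. Then $x\oplus x'=k\oplus k'\in K$. So the admissible pairs $(x,y)$ and $(x',y')$ produce the same messages and must coincide. This gives $y=y'$ and $k=k'$.

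Thus the sums $k\oplus y$ form a code of size $|K|\cdot|Y|$ and minimum distance at least $2t+1$. The last claim of the proposition follows from the Singleton bound.
\end{IEEEproof}

\section{A polynomial time protocol for large alphabets}\label{sec-large}

\subsection{A protocol for short strings}

We first treat strings of a fixed length $N$ with long symbols.

\begin{lemma}\label{lemma-gram}
Let $0\le u\le N$, and let $r_A,r_B\le N$ be integers with
$$
r_A,r_B\ge\min(2u,N),\qquad r_A+r_B\ge N+u.
$$
For every $b$ there is a scheme with parameters $(N,u,b)$ and message lengths $r_Ab+O_N(\sqrt b)$ and $r_Bb+O_N(\sqrt b)$. For fixed $N$, encoding and decoding take time $\poly(b)$.
\end{lemma}

\begin{IEEEproof}
Put $k_A=N-r_A$ and $k_B=N-r_B$, so that $k_A+k_B\le N-u$. Evaluate monomials at the points $\xi=1,\ldots,N$. Let $U\subset\mathbb Q^N$ be spanned by the vectors of values of $\xi^i$ for $0\le i<k_A$, and let $W$ be spanned by those for $k_A\le i<k_A+k_B$. Counting roots of polynomials shows that
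\begin{itemize}
\item[(i)] $U\cap W=\{0\}$;
\item[(ii)] every non-zero vector of $U$ or of $W$ has weight greater than $2u$;
\item[(iii)] every non-zero vector of $U+W$ has weight greater than $u$.
\end{itemize}
Fix integer matrices $A$ and $B$, with $r_A$ and $r_B$ rows, whose kernels are $U$ and $W$.

Let $m=\lceil\sqrt b\,\rceil$. Pad each symbol with zeros and read it as a row of $m$ integers from $[0,2^m)$. The inputs become $N\times m$ integer matrices $X$ and $Y$ that differ in at most $u$ rows.

\smallskip
\noindent\textbf{Alice's message:} the matrices $AX$ and $XX^{\top}$.

\noindent\textbf{Bob's message:} the matrices $BY$ and $YY^{\top}$.
\smallskip

The matrix $AX$ has $r_Am$ entries of $m+O_N(1)$ bits, and $XX^\top$ has $N^2$ entries of $O(m)$ bits. The same count applies to Bob, so the lengths are as claimed.

Suppose that two admissible pairs $(X,Y)$ and $(X',Y')$ give the same messages. Put
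$$
P=X-X',\quad Q=Y-Y',\quad E=X-Y,\quad E'=X'-Y',\quad D=P-Q=E-E'.
$$
The columns of $P$ lie in $U$, the columns of $Q$ lie in $W$, and $D$ has at most $2u$ non-zero rows.

\emph{The matrices $P$, $Q$ and $D$ have the same kernel.} If $Dv=0$, then $Pv=Qv\in U\cap W$, so $Pv=Qv=0$ by (i). If $Pv=0$, then $Dv=-Qv$ is a vector of $W$ of weight at most $2u$, so $Dv=0$ by (ii). In the same way $Qv=0$ implies $Dv=0$. Consequently the three matrices have the same row space $\mathcal R\subset\mathbb Q^m$.

\emph{The matrix $E$ vanishes on $\mathcal R$.} Since $AX=AX'$ and $XX^\top=X'X'^\top$, we have
$$
AXP^\top=AXX^\top-AX'X'^\top=0 .
$$
Hence $Xv\in U$ for every $v\in\mathcal R$. Bob's message gives $Yv\in W$ in the same way. So $Ev$ lies in $U+W$ and has weight at most $u$. By (iii), $Ev=0$.

By symmetry $E'$ also vanishes on $\mathcal R$. Thus $D$ vanishes on its own row space, that is, $DD^\top=0$. Over $\mathbb Q$ this forces $D=0$, and then $P=Q=0$. So the messages determine the inputs.

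To decode, Charlie tries every set $T$ of $u$ rows. He looks for rational matrices $X,Y$ that have the received values of $AX$ and $BY$ and agree outside $T$. By (iii) and (i), this linear system has at most one solution. He accepts a solution if it represents a pair of strings and has the received Gram matrices. The true pair is accepted for some $T$, and we have shown that no other pair can be.
\end{IEEEproof}

\subsection{Some technical tools}

We need two standard facts to make the symbol length independent of $n$.

\begin{proposition}[see, e.g., \cite{ss}]\label{prop-code}
For every $\delta>0$ there is a $\delta'>0$ such that for all large $n$ one can construct in polynomial time a binary linear code of length $n$, with at most $\delta n$ parity checks, that corrects $\delta'n$ errors in polynomial time.
\end{proposition}

\begin{proposition}[\cite{mss,cohen}]\label{prop-graph}
For every fixed $N\ge3$ and every $n$ one can construct in polynomial time an $N$-regular bipartite multigraph with $n$ vertices on each side, whose biadjacency matrix has second singular value at most $2\sqrt N$.
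\end{proposition}

Let $T$ be a set of left vertices of this graph, and let $d_T(v)$ be the number of edges from $T$ to a right vertex $v$. The bound on the singular value gives
\begin{equation}\label{eq-mixing}
\sum_v\big(d_T(v)-N|T|/n\big)^2\le4Nn .
\end{equation}

\subsection{A protocol for strings of any length}

\begin{IEEEproof}[Proof of Theorem~\ref{thm-large}(b)]
Assume $\varepsilon<1$. Put $\alpha=t/n$ and $\delta=\varepsilon/10$, take $\delta'$ from Proposition~\ref{prop-code}, and fix $N\ge\max(4/(\delta^2\delta'),1/\delta)$. Below, $o(1)$ refers to $b\to\infty$ and is uniform in $n$ and $t$.

Cutting every symbol into a fixed number of pieces, after padding, multiplies $n$ and $t$ by this number and changes $nb$ by a factor $1+o(1)$. We may therefore assume that $n$ is large enough for Proposition~\ref{prop-code}.

Let $a_A=\min(1,m_A/(nb)-\varepsilon/2)$, and define $a_B$ likewise. Then $a_A,a_B\ge2\alpha$ and $a_A+a_B\ge1+\alpha$. The integers
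$$
u=\lfloor(\alpha+\delta)N\rfloor,\qquad r_A=\min\big(N,\lceil(a_A+2\delta)N\rceil\big),\qquad r_B=\min\big(N,\lceil(a_B+2\delta)N\rceil\big)
$$
satisfy the conditions of Lemma~\ref{lemma-gram}.

Identify the $n$ positions with the left vertices of the graph from Proposition~\ref{prop-graph}. Cut each symbol into $N$ pieces of $b'=\lceil b/N\rceil$ bits and move one piece along each edge. Every right vertex $v$ receives two strings $x^v,y^v$ of $N$ pieces. Apply \eqref{eq-mixing} to the set of positions where $x$ and $y$ differ. It shows that $\dist(x^v,y^v)\le u$ for all but at most $4n/(\delta^2N)\le\delta'n$ vertices $v$.

Alice sends the message of Lemma~\ref{lemma-gram} for every $x^v$. She also writes the strings $x^v$ as the rows of an $n\times Nb'$ binary matrix and sends the syndrome of each column in the code of Proposition~\ref{prop-code}. Bob does the same with the strings $y^v$.

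Charlie runs the decoder of Lemma~\ref{lemma-gram} at every $v$, taking an arbitrary answer when it fails. At most $\delta'n$ rows of each matrix are wrong, and he corrects them column by column using the syndromes. The length of Alice's message is
$$
n\big(r_Ab'+O_N(\sqrt{b'})\big)+\delta nNb'\le(a_A+4\delta+o(1))\,nb\le m_A
$$
for large $b$. The same holds for Bob.
\end{IEEEproof}

\section{A protocol for binary strings}\label{sec-binary}

Throughout this section $e=x\oplus y$. We first explain the plan.

Cut the strings into $t$ blocks of length about $n/t$. If $e$ has weight $w$ in a block, then $w$ BCH syndromes of about $\log(n/t)$ bits each determine $e$ in this block. The total is $t\log(n/t)$, which is what we want. The difficulty is that the Senders do not know the weights, so they do not know how many syndromes to send for each block.

We let the syndromes pass through \emph{switches}. These are non-linear functions of $e$ that turn off most of the syndromes that are not needed. To evaluate a switch, the Senders use a \emph{key}, which is a part of their inputs on which Charlie already knows $e$. The bits of the key must be transmitted in any case, so using them adds no redundancy.

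We therefore split the positions into regions of growing size and take the keys for each region from the previous one. The regions are decoded in turn, and we cannot afford $t\log(n/t)$ bits for each of them. A second family of non-linear functions, the \emph{selectors}, shares one budget among the regions according to the weight of $e$ in each.

\subsection{Parameters of the construction}

\begin{itemize}
\item $R\ge\max(10,21/\varepsilon)$ is an integer, and $\delta=1/R$.
\item $M\ge8R$ is a sufficiently large multiple of $R$. It depends only on $R$, and the requirements on it appear in Section~\ref{sec-proofs}.
\item $B=\lceil(n/t)^{\delta}\rceil$ and $\lambda=R\log B$. Thus $\log(n/t)\le\lambda\le\log(n/t)+R$.
\item $S=\lfloor\lambda/(4R^2)\rfloor$ is the number of parities read by a switch.
\item $\beta=\lceil(1+\delta)\lambda/M\rceil$ is the number of bits controlled by a switch.
\item $\beta_1=\lceil(1+5\delta)\beta\rceil$ and $\beta_2=\lceil5\delta\beta\rceil$ are lengths of hash values.
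\item $N=(1+\delta)Mt$ is the number of selectors.
\end{itemize}
We choose $\alpha_0$ last and so small that $\lambda$ is sufficiently large in terms of $R$ and $M$. Constants in $O(\cdot)$ may depend on $R$ and $M$. The notation $o(\cdot)$ refers to $\lambda\to\infty$, uniformly in $t$. For large $\lambda$ we have
\begin{equation}\label{eq-tables}
2^{S+\beta}\le\sqrt B,\qquad 2^{RS}\le\sqrt B,\qquad S\ge\lambda/(8R^2).
\end{equation}

Split the $n$ positions into \emph{regions} $J_1,\ldots,J_R$, with $|J_r|=tB^r$ for $r<R$ and with $J_R$ containing the rest. This is possible because $tB^{R-1}\le2^Rn/B$, and we have $|J_R|\le tB^R$. For $r\ge2$, cut $J_r$ into $t$ \emph{blocks} of length $B^r$. For this purpose $J_R$ is padded with dummy positions, which always hold zeros and are never transmitted.

\subsection{Some technical tools}

The three lemmas below are proved in Section~\ref{sec-proofs}.

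\subsubsection{Switches}

\begin{lemma}\label{lemma-switch}
Let $1\le k\le L\le2^\lambda$. There is a set of $2Mk$ \emph{slots}, and for each slot $s$ there are a function $\chi_s\colon\bits^L\to\bits$ depending on $S$ parities and a linear map $\phi_s\colon\bits^L\to\bits^\beta$, such that the sets $I(v)=\{s:\chi_s(v)=1\}$ have the following properties.
\begin{itemize}
\item[(a)] $|I(v)|\le(1+5\delta)M\omega(v)$ for every $v$.
\item[(b)] For every $w$, the vectors of weight $w$ give at most $2^{O(w)}$ different sets $I(v)$.
\item[(c)] If $\omega(v),\omega(v')\le k$, $I(v)=I(v')$, and $\phi_s(v)=\phi_s(v')$ for all $s\in I(v)$, then $v=v'$.
\end{itemize}
\end{lemma}

For $r\ge2$ we apply this lemma to every block of $J_r$, with $L=B^r$ and $k=B^{r-2}$. Let $\mathcal S_r$ be the set of all $2MtB^{r-2}$ slots of these blocks. We regard $\chi_s$ and $\phi_s$ as functions of the whole vector $e$, and we put
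$$
\chi^r(e)=\big(\chi_s(e)\big)_{s\in\mathcal S_r},\qquad \psi^r(e)=\big(\chi_s(e)\,\phi_s(e)\big)_{s\in\mathcal S_r}.
$$

\subsubsection{Selectors}

\begin{lemma}\label{lemma-select}
There are functions $\rho_1,\ldots,\rho_N\colon\bits^n\to\{2,\ldots,R\}$, each depending on $S$ parities of each of $e_{J_2},\ldots,e_{J_R}$, with the following property. If $\omega(e)\le t$ and $2\le r\le R$, then the set $\Gamma_r(e)=\{j:\rho_j(e)=r\}$ satisfies
$$
|\Gamma_r(e)|\ge M\big(\omega(e_{J_r})+\delta^2t/2\big).
$$
\end{lemma}

\subsubsection{Linear hashing}

\begin{lemma}\label{lemma-hash}
For every $r\ge2$ there are a linear map $F_r$ with values of $O(t)$ bits and, for $j=1,\ldots,N$, linear maps $G_{r,j}$ and $H_{r,j}$ with values of $\beta_1$ and $\beta_2$ bits, with the following property. If $\omega(e)\le t$, then $e_{J_r}$ is determined by
\begin{equation}\label{eq-data}
\Gamma_r(e),\qquad F_r\chi^r(e),\qquad \big(G_{r,j}\psi^r(e),\ H_{r,j}e_{J_r}\big)\ \text{ for } j\in\Gamma_r(e).
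\end{equation}
\end{lemma}

For the first region we use an ordinary syndrome. There are at most $(2B)^{2t}$ vectors of weight at most $2t$ on $J_1$. So a random choice gives a linear map $H_1$, with values of at most $3t\log B$ bits, that is injective on the vectors of weight at most $t$.

\subsubsection{Masked tables}

Suppose that Alice has computed a table $T$, and let $K$ be a set of as many positions as $T$ has bits. We view $x_K$, $y_K$ and $e_K$ as tables of the same shape as $T$. Alice sends $T\oplus x_K$. For every index $v$,
\begin{equation}\label{eq-mask}
T[v]\oplus y_K[v]=(T\oplus x_K)[v]\oplus e_K[v].
\end{equation}
If Charlie knows $v$ and $e_K$, he can compute the right-hand side. He and Bob then hold two shares of the entry $T[v]$. Later, when Charlie is able to compute the whole table $T$, the same message gives him $x_K$.

\subsection{The scheme of the protocol}

For $s\in\mathcal S_r$ write $(\chi_s(e),\chi_s(e)\phi_s(e))=g_s^*(P_se)$, where $P_s$ has $S+\beta$ rows, all supported in $J_r$. Write also $\rho_j(e)=\rho_j^*(Q_je)$, where $Q_j$ has $(R-1)S$ rows, each supported in a single region. We divide the positions into three kinds.

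\emph{Pivots.} For $r\ge2$, let $V_r$ be the span of those rows of the matrices $P_s$ and $Q_j$ that are supported in $J_r$. By Gaussian elimination, choose $\dim V_r$ positions of $J_r$ such that a string on $J_r$ is determined by the parities in $V_r$ together with its bits at the other positions. The chosen positions are the pivots. Their number is $O(t\lambda B^{r-2})$.

\emph{Keys.} Choose the following pairwise disjoint sets of positions that are not pivots:
\begin{itemize}
\item for $r\ge2$ and $s\in\mathcal S_r$, a set $K_s\subset J_{r-1}$ of size $(1+\beta)2^{S+\beta}$;
\item for $r\ge2$ and $j\le N$, a set $U_{r,j}\subset J_1$ of size $\beta_1+\beta_2$;
\item for $j\le N$, a set $K'_j\subset J_1$ of size $(\lceil\log R\rceil+\beta_1+\beta_2)2^{(R-1)S}$.
\end{itemize}
By \eqref{eq-tables}, the keys in a region $J_r$ with $r<R$ take $O(t\lambda B^{r-1/2})=o(|J_r|)$ positions, so there is room for them. The region $J_R$ contains no keys.

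\emph{Free positions.} All remaining positions are free. Each of them is assigned to Alice or to Bob, in an arbitrary way fixed in advance.

\medskip
\noindent\textbf{Alice's part of the protocol:}
\begin{itemize}
\item[($1_A$)] Send $H_1x_{J_1}$.
\item[($2_A$)] For every slot $s$, compute the table $T_s[v]=g_s^*(P_sx\oplus v)$ and send $T_s\oplus x_{K_s}$.
\item[($3_A$)] For every $j\le N$, compute the table
$$
T'_j[v]=\Big(r,\ \big(0^{\beta_1},H_{r,j}x_{J_r}\big)\oplus x_{U_{r,j}}\Big),\qquad\text{where } r=\rho_j^*(Q_jx\oplus v),
$$
and send $T'_j\oplus x_{K'_j}$.
\item[($4_A$)] Send the bits of $x$ at Alice's free positions.
\end{itemize}

\medskip
\noindent\textbf{Bob's part of the protocol:}
\begin{itemize}
\item[($1_B$)] Send $H_1y_{J_1}$.
\item[($2_B$)] For every $r\ge2$, send the values on $y$ of a basis of $V_r$. This tells Charlie all the indices $P_sy$ and $Q_jy$.
\item[($3_B$)] For every $r\ge2$, take the entries $y_{K_s}[P_sy]$ for $s\in\mathcal S_r$. Collect their first bits into a vector $\bar\chi^r$ and their last $\beta$ bits into a vector $\bar\psi^r$. Send $F_r\bar\chi^r$.
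\item[($4_B$)] For every $r\ge2$ and $j\le N$, send $\big(G_{r,j}\bar\psi^r,\ H_{r,j}y_{J_r}\big)\oplus y_{U_{r,j}}$.
\item[($5_B$)] For every $j\le N$, send the entry $y_{K'_j}[Q_jy]$.
\item[($6_B$)] Send the bits of $y$ at Bob's free positions.
\end{itemize}

\medskip
\noindent\textbf{Charlie's part of the protocol.} Charlie finds $e$ by going through the regions in increasing order. Then he finds $x$ and $y$ by going through them in decreasing order.
\begin{itemize}
\item[($1_C$)] Add the messages ($1_A$) and ($1_B$) to get $H_1e_{J_1}$, and hence $e_{J_1}$.

\item[($2_C$)] For every $j$, use \eqref{eq-mask} and the message ($5_B$) to get $T'_j[Q_jy]$. Its first component is $r=\rho_j(e)$. Add its second component to $e_{U_{r,j}}$ and to the message ($4_B$) for this $r$ and $j$. The result is $\big(G_{r,j}\bar\psi^r,\ H_{r,j}e_{J_r}\big)$. Charlie now knows all the sets $\Gamma_r(e)$, and he knows this pair for every $j\in\Gamma_r(e)$.

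\item[($3_C$)] Do the following for $r=2,\ldots,R$ in turn. The vector $e_{J_{r-1}}$ is already known, and $T_s[P_sy]=g_s^*(P_se)$. So \eqref{eq-mask}, applied to all $s\in\mathcal S_r$, gives
$$
\chi^r(e)\oplus\bar\chi^r\qquad\text{and}\qquad\psi^r(e)\oplus\bar\psi^r .
$$
By linearity, these vectors, the message ($3_B$) and the result of ($2_C$) give all the data in \eqref{eq-data}. Lemma~\ref{lemma-hash} yields $e_{J_r}$.

\item[($4_C$)] Now $e$ is known, so a bit of $x$ gives the corresponding bit of $y$ and conversely. The region $J_R$ consists of free positions and pivots. Recover both strings on it from ($4_A$), ($6_B$) and ($2_B$).

\item[($5_C$)] Do the following for $r=R-1,\ldots,2$ in turn. From $x_{J_{r+1}}$, compute the tables $T_s$ for $s\in\mathcal S_{r+1}$. Remove them from the messages ($2_A$) to get the key bits in $J_r$. The free bits and the message ($2_B$) then give both strings on all of $J_r$.

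\item[($6_C$)] In $J_1$, recover the keys $K_s$ for $s\in\mathcal S_2$ in the same way. Now all the vectors $\bar\psi^r$ and $y_{J_r}$ with $r\ge2$ are known, so ($4_B$) gives the keys $U_{r,j}$. Then all the tables $T'_j$ can be computed, so ($3_A$) gives the keys $K'_j$. The rest of $J_1$ is free.
\end{itemize}
Thus Charlie recovers $x$ and $y$ whenever $\omega(e)\le t$.

\subsection{Communication complexity of the protocol}

The messages ($2_A$), ($3_A$) and ($4_B$) contain one bit for each key position. The message ($2_B$) contains one bit for each pivot, and ($4_A$) and ($6_B$) contain one bit for each free position. Together these are exactly $n$ bits.

The redundancy is therefore the total length of ($1_A$), ($1_B$), ($3_B$) and ($5_B$). It is at most
\begin{align*}
6t\log B+O(t)+N\big(\beta_1+\beta_2+\lceil\log R\rceil\big)
&=\big(6\delta+(1+\delta)^2(1+10\delta)+o(1)\big)\,t\lambda\\
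&\le(1+21\delta)\,t\log\frac nt\ \le\ (1+\varepsilon)\log\binom nt .
\end{align*}
Apart from the free bits, each Sender transmits $o(tB^{R-1})$ bits. Since $tB^{R-1}\le2^Rn/B$, this is at most $(t/n)^\delta n$ for large $\lambda$. The free bits can be divided between the Senders at will. So every pair in Theorem~\ref{thm-binary} is achievable, with $\gamma=\delta$. It remains to prove the three lemmas.

\subsection{Proofs of the probabilistic lemmas}\label{sec-proofs}

Randomness is used here only to show that suitable fixed functions exist. A \emph{random parity of scale $\theta>0$} includes each position independently with probability $(1-2^{-1/\theta})/2$. On a vector of weight $w$ it equals $1$ with probability $\pi(w/\theta)$, where
$$
\pi(z)=(1-2^{-z})/2 .
$$
The function $\pi$ is increasing, $\pi(1)=1/4$, and $\pi(z)\le z$.

\begin{IEEEproof}[Proof of Lemma~\ref{lemma-switch}]
Arrange the slots in layers $i=1,\ldots,2k$, with $M$ slots in each layer.

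\emph{Choosing the switches.} For a slot $s$ in layer $i$, take $S$ random parities of scale $i/(1+\delta)^2$. All these choices are independent. Let $\chi_s(v)=1$ if at least $S/4$ of the parities equal $1$ on $v$. In this case we say that the slot is \emph{on}, and otherwise that it is \emph{off}. For $v=0$ all slots are off.

Fix $v$ of weight $w\ge1$ and put $z_i=(1+\delta)^2w/i$. Call layer $i$ and its slots \emph{early} if $i\le(1+\delta)w$, and \emph{late} if $i\ge(1+\delta)^3w$. These conditions mean $z_i\ge1+\delta$ and $z_i\le1/(1+\delta)$, respectively. There is a $c>0$, depending only on $\delta$, such that
$$
\prob[\text{a given early slot is off}]\le2^{-cS},\qquad
\prob[\text{a given slot of a late layer $i$ is on}]\le z_i^{cS}.
$$
The first bound follows from Hoeffding's inequality, and so does the second when $z_i\ge2^{-8}$. When $z_i<2^{-8}$, the second probability is at most $2^Sz_i^{S/4}\le z_i^{S/8}$.

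Let $C=32R^2/c$, so that $cSC/2\ge2\lambda$ by \eqref{eq-tables}. We require $M\ge4C/\delta^2$. Let $Z$ be the sum of $\log(1/z_i)$ over the late slots that are on, where $i$ is the layer of the slot. We claim that the switches can be chosen so that, for every $v\ne0$,
\begin{equation}\label{eq-good}
\text{at most $Cw$ early slots are off, and } Z\le Cw .
\end{equation}
There are at most $2Mw$ early slots, so the first condition fails with probability at most $2^{2Mw-cSCw}$. For the second, note that
\begin{equation}\label{eq-squares}
\sum_{\text{late }i}z_i^2\le1+(1+\delta)w\le3w .
\end{equation}
For large $\lambda$ we have $cS\ge4$, and by independence
$$
\E\,2^{cSZ/2}\le\prod_{\text{late }i}\big(1+z_i^{cS/2}\big)^M\le\exp(3Mw).
$$
By Markov's inequality, the second condition fails with probability at most $\exp(3Mw)\,2^{-cSCw/2}$. Both probabilities are at most $2^{O(w)-2\lambda w}$, and there are at most $2^{\lambda w}$ vectors of weight $w$. Summing over $w\ge1$ proves the claim. Fix such switches.

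\emph{Property (a).} At most $(1+\delta)^3Mw$ slots are not late. Each late slot that is on contributes at least $\log(1+\delta)\ge\delta$ to $Z$, so there are at most $Cw/\delta\le\delta Mw$ of them. Finally, $(1+\delta)^3+\delta\le1+5\delta$.

\emph{Property (b).} The part of $I(v)$ that is not late can be chosen in at most $2^{2Mw}$ ways. The late part is a set of slots over which the product of the numbers $z_i^2$ is at least $2^{-2Cw}$. By \eqref{eq-squares}, the number of such sets is at most
$$
2^{2Cw}\prod_{\text{late }i}(1+z_i^2)^M\le2^{2Cw}\exp(3Mw).
$$

\emph{Choosing the linear maps.} Label the $L$ positions by distinct non-zero elements $\xi_1,\ldots,\xi_L$ of the field with $2^{\lfloor\lambda\rfloor+1}$ elements. Consider the BCH syndromes $\sigma_i(d)=\sum_l d_l\,\xi_l^{2i-1}$. If $0<\omega(d)\le2w$, then $\sigma_i(d)\ne0$ for some $i\le w$. Indeed, otherwise squaring shows that the power sums of degrees $1,\ldots,2w$ all vanish, which contradicts the non-vanishing of a Vandermonde determinant. For a slot $s$ in layer $i$, let $\phi_s$ be a uniformly random $\mathbb F_2$-linear function of $(\sigma_1,\ldots,\sigma_i)$, chosen independently for each slot.

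\emph{Property (c).} Suppose that $v\ne v'$ violate (c). Put
$$
w=\max(\omega(v),\omega(v')),\qquad d=v\oplus v',\qquad u=\lfloor(1+\delta)w\rfloor\le2k .
$$
Let $i_0\le w$ be the first index with $\sigma_{i_0}(d)\ne0$, and let $p=u-i_0+1$. Then $p>\delta w$. The $Mp$ slots in layers $i_0,\ldots,u$ are early for the heavier of the two vectors. By \eqref{eq-good}, at most $Cw\le\delta Mp/4$ of them are off. Hence $\phi_s(d)=0$ for at least $(1-\delta/4)Mp$ of these slots.

We bound the probability that such a configuration exists. For given $w$ and $i_0$, there are at most $2^{(\lambda+1)p}$ choices of $(\sigma_{i_0}(d),\ldots,\sigma_u(d))$ and at most $2^{Mp}$ choices of the set of slots. For each choice, the values $\phi_s(d)$ are independent and uniform. They all vanish with probability at most
$$
2^{-\beta(1-\delta/4)Mp}\le2^{-(1+\delta/2)\lambda p}.
$$
For given $w$ and $i_0$ the total is at most $2^{(M+1-\delta\lambda/2)p}\le2^{-\delta^2\lambda w/4}$. The sum over all $w\ge1$ and $i_0\le w$ is less than $1$ for large $\lambda$. So some choice of the maps $\phi_s$ satisfies (c).
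\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lemma-select}]
Put $\eta=\delta^2/8$. For a vector $e$ of weight at most $t$, let
$$
\tau_r=\omega(e_{J_r})/t,\qquad \theta_r=\sum_{i=2}^r(\tau_i+\delta^2).
$$
Then $0=\theta_1<\theta_2<\cdots<\theta_R\le1+\delta$.

For every $j$ and every $r\ge2$, choose independently $S$ random parities of scale $t$ on $J_r$. If a fraction $f$ of them equal $1$ on $e$, selector $j$ estimates $\tau_r$ by $\hat\tau_r=\pi^{-1}(\min(f,1/4))$. It computes $\hat\theta_r$ from these estimates by the formula above. We define $\rho_j(e)$ as the least $r\ge2$ with $\hat\theta_r\ge j/(Mt)$, or as $R$ if there is no such $r$.

Call $j$ \emph{bad} for $e$ if $|\hat\tau_r-\tau_r|>\eta\delta$ for some $r$. We have $\pi'\ge1/6$ on $[0,1]$. So by Hoeffding's inequality, for large $\lambda$, a given $j$ is bad with probability at most $2^{-c_1S}$, where $c_1>0$ depends only on $\delta$. We require $M\ge\max(16R^2/(c_1\eta),1/\eta)$. The probability that at least $\eta Mt$ selectors are bad for $e$ is then at most
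$$
2^{N}2^{-c_1S\eta Mt}\le2^{2Mt-2\lambda t}.
$$
There are at most $(3n/t)^t\le2^{(\lambda+2)t}$ vectors $e$. We can therefore fix the parities so that fewer than $\eta Mt$ selectors are bad for every $e$.

If $j$ is not bad, then $|\hat\theta_r-\theta_r|\le\eta$ for all $r$. Such a $j$ has $\rho_j(e)=r$ whenever $\theta_{r-1}+\eta<j/(Mt)\le\theta_r-\eta$. Hence
$$
|\Gamma_r(e)|\ge Mt(\tau_r+\delta^2-2\eta)-1-\eta Mt\ge Mt(\tau_r+\delta^2/2),
$$
as required.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lemma-hash}]
Let $\mathcal P$ be the set of all vectors $\chi^r(e)$ with $\omega(e)\le t$. The weights of $e$ in the $t$ blocks can be chosen in at most $\binom{2t}t$ ways. So Lemma~\ref{lemma-switch}(b) gives $|\mathcal P|\le2^{O(t)}$. A random linear map with values of $\lceil2\log|\mathcal P|\rceil+1$ bits is injective on $\mathcal P$ with positive probability. Let $F_r$ be such an injective map.

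For $u=0,\ldots,t$ we define two sets.
\begin{itemize}
\item $\mathcal D_u$ consists of the vectors in $(\bits^\beta)^{\mathcal S_r}$ whose support is contained in the support of some vector of $\mathcal P$ of weight at most $(1+5\delta)Mu$. We have $|\mathcal D_u|\le2^{M\beta_1u+O(t)}$.
\item $\mathcal E_u$ consists of the vectors on $J_r$ that have weight at most $2u$ and are non-zero in at most $2u/B^{r-2}$ blocks. That many blocks contain at most $2uB^2$ positions. Since $M\beta_2\ge5\log B$, we have
$$
|\mathcal E_u|\le2^t(3B^2)^{2u}\le2^{t+5u\log B}\le2^{M\beta_2u+t}.
$$
\end{itemize}
Choose all the maps $G_{r,j}$ and $H_{r,j}$ uniformly and independently. Consider any $u$ and any $\Gamma\subset\{1,\ldots,N\}$ with $|\Gamma|\ge M(u+\delta^2t/2)$. The probability that some non-zero vector of $\mathcal D_u$ is annihilated by all $G_{r,j}$ with $j\in\Gamma$ is at most $2^{O(t)-M\beta_1\delta^2t/2}$. The corresponding probability for $\mathcal E_u$ and the maps $H_{r,j}$ is at most $2^{t-M\beta_2\delta^2t/2}$. There are $2^{O(t)}$ pairs $(u,\Gamma)$, while $\beta_1$ and $\beta_2$ tend to infinity with $\lambda$. So we can fix the maps so that none of these events occurs.

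Now let $e$ and $e'$ have weight at most $t$ and the same data \eqref{eq-data}. Put $u=\max(\omega(e_{J_r}),\omega(e'_{J_r}))$ and $\Gamma=\Gamma_r(e)=\Gamma_r(e')$. By Lemma~\ref{lemma-select}, $|\Gamma|\ge M(u+\delta^2t/2)$.

The choice of $F_r$ gives $\chi^r(e)=\chi^r(e')$. By Lemma~\ref{lemma-switch}(a), the vector $\psi^r(e)\oplus\psi^r(e')$ then lies in $\mathcal D_u$. It is annihilated by all $G_{r,j}$ with $j\in\Gamma$, so it is zero. By Lemma~\ref{lemma-switch}(c), $e$ and $e'$ agree on every block of $J_r$ in which both have weight at most $B^{r-2}$. There are at most $2u/B^{r-2}$ other blocks, so $e_{J_r}\oplus e'_{J_r}\in\mathcal E_u$. This vector is annihilated by all $H_{r,j}$ with $j\in\Gamma$, so $e_{J_r}=e'_{J_r}$.
\end{IEEEproof}

This completes the proof of Theorem~\ref{thm-binary}.

\section{Conclusion}

\emph{What remains of the binary problem.} Theorem~\ref{thm-large} describes the whole region for large alphabets. For binary strings we have found the redundancy only to first order as $\alpha\to0$. The exact region for a fixed $\alpha\in(0,1/4)$ is still unknown. By \cite{orlitsky}, a full description of it would include the optimal rate of binary codes. Theorem~\ref{thm-binary} also leaves out the cases where one message is shorter than $\alpha^\gamma n$.

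\smallskip

\emph{Linear and non-linear encodings.} For large alphabets the separation is unconditional. For binary strings, Corollary~\ref{cor-binary} and Proposition~\ref{prop-linear} give a separation unless binary codes meet the Hamming bound to first order as $\alpha\to0$. Our error term is too large to decide whether the particular binary bound of \cite[Theorem~2]{cr} holds for all schemes.

\smallskip

\emph{Efficiency.} The protocol for large alphabets runs in polynomial time. The binary protocol is deterministic, but we obtained its components by the probabilistic method, and we do not have an efficient decoder for it.

\smallskip

\emph{Open problem:} Is there a fixed $\alpha>0$ for which binary schemes attain the total length $(1+h(\alpha))n+o(n)$?

\end{document}
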